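\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\cb}{_{\mathrm{cb}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
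\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Measure-valued Schur multipliers and the \vspace{0.5ex}\\ C$^*$-tensor categories of totally disconnected groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Arano and Vaes determined when the rigid C$^*$-tensor category $\cC$ of a totally disconnected group $G$ and a compact open subgroup $K$ is amenable, has the Haagerup property, has (relative) property~(T) or is weakly amenable. We give a short proof of all these characterizations, including the equality of the Cowling--Haagerup constants. We show straight from the definition that the multipliers of $\cC$ are equivariant Schur multipliers on $G/K$ whose values are measures on $G$. No tube algebra, Drinfeld center or crossed product is needed.
\end{abstract}

\section{Introduction}

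Much of analytic group theory has a counterpart for rigid C$^*$-tensor categories. Building on Popa's work on subfactors \cite{Po99}, Popa and Vaes \cite{PV14} defined completely positive (cp) and completely bounded (cb) multipliers on such a category, and through them its approximation and rigidity properties.

In this paper, we give a new proof of the main result of Arano and Vaes \cite{AV16}, namely their Theorems 4.1 and 6.1. It concerns the category $\cC = \cC(K<G)$ attached to a totally disconnected group $G$ and a compact open subgroup $K$. It expresses amenability, the Haagerup property, property~(T), relative property~(T) of $\Rep K \subset \cC$ and weak amenability in terms of $G$ and of almost conjugation invariant measures near the identity. The statements are Theorems \ref{thm.HT} and \ref{thm.WA} below.

To our knowledge, the only earlier proof is the original one. It uses half braidings to identify the tube algebra of $\cC$ with a dense subalgebra of $C_0(G) \rtimes_{\mathrm{Ad}} G$. A theorem of Ghosh and Jones \cite{GJ15} then converts cp-multipliers into states. For weak amenability, it goes on to prove that cb-norms can be computed on the tube algebra, describes the relevant cb maps on the crossed product, and runs Ozawa's argument \cite{Oz10} three times on an optimal approximate identity.

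We replace these steps by two observations. The first is that a multiplier acts on $\End(\al\ot\be)$ by averaging over the action of $G$ on $\al$ alone (Lemma \ref{lem.formula}). Testing this formula on permutation representations describes all cp- and cb-multipliers at once (Theorem \ref{thm.schur}). The second is a fixed point lemma (Lemma \ref{lem.fixed}), which produces the invariant measures both for property~(T) and for weak amenability. From the theory of tensor categories, we only use the definition of a multiplier and Frobenius reciprocity.

Several ingredients come from earlier work. The encoding of a multiplier by measures, the use of square roots of densities in Lemma \ref{lem.up}, and Lemma \ref{lem.c0} all appear in \cite{AV16}. The factorization in Theorem \ref{thm.schur} is a variant of the one in \cite[Lemma 6.3]{AV16}, which follows Jolissaint \cite{Jo91}; what is new is its direct derivation. For $G=K$, compare \cite[Section 6]{PV14}, and for operator-valued Schur multipliers, see \cite{MTT16}. Lemma \ref{lem.fixed} takes the place of Ozawa's argument and is indebted to it (Remark \ref{rem.ozawa}). The Ryll-Nardzewski theorem was combined with weak compactness of Hilbert balls for scalar Herz--Schur multipliers in \cite[Section 3]{HKL14}. The tube algebra and the hyperfinite subfactors of \cite{AV16} have their own interest, but we neither use nor revisit them.

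Throughout, $G$ is second countable, locally compact and totally disconnected. We write $M(G)$ for the complex measures with the total variation norm, and $g\cdot\mu$ for the image of $\mu$ under $h \mapsto ghg^{-1}$. The locally constant, compactly supported functions form the algebra $\Pol(G)$. Compact groups carry their Haar probability measure.

\section{\boldmath The category $\cC(K<G)$ and its multipliers}

Fix a compact open subgroup $K<G$. Let $X = G/K$, with base point $o = eK$, and denote by $G_{xy}$ the compact open subgroup fixing both $x,y \in X$.

An object of $\cC$ is a Hilbert space $\al = \bigoplus_{x,y\in X} \al_{xy}$ with a continuous unitary representation of $G$ such that $g\al_{xy} = \al_{gx,gy}$, and such that the rows $\al_{x\bullet} = \bigoplus_y \al_{xy}$ (equivalently, the columns $\al_{\bullet y}$) are finite dimensional. These are the finite rank $G$-$L^\infty(G/K)$-$L^\infty(G/K)$-modules of \cite{AV16}. Morphisms are the bounded intertwiners that preserve the grading. The tensor product is the subrepresentation
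$$\al\be = \bigoplus_{y \in X} \al_{\bullet y} \ot \be_{y\bullet} \;\subset\; \al\ot\be \; , \qquad (\al\be)_{xz} = \bigoplus_{y\in X} \al_{xy}\ot\be_{yz} \; .$$
The unit $\eps$ is $\ell^2(X)$, placed on the diagonal, and the conjugate of $\al$ is given by $\overline{\al}_{xy} = \overline{\al_{yx}}$. We write $s_\al : \eps \to \al\overline{\al}$ and $t_\al : \eps \to \overline{\al}\al$ for solutions of the conjugate equations.

An object is induced from the representations of $G_{xy}$ on $\al_{yx}$, with $(x,y)$ running through representatives of the $G$-orbits. Hence
$$\Irr(\cC) = \{ (x,y,\pi) \mid (x,y) \in G\backslash (X\times X) \; , \; \pi \in \Irr(G_{xy}) \} \; ,$$
where $(x,y,\pi)$ stands for the irreducible object $\gamma$ with $\gamma_{yx} \cong \pi$. The objects $(o,o,\pi)$ generate the subcategory $\Rep K$.

By \cite[Proposition 3.6]{PV14}, a function $\vphi : \Irr(\cC) \to \C$ defines linear maps $\Psi^\vphi$ on the spaces $\Hom(\al'\be',\al\be)$. They commute with left and right composition by morphisms of the form $a \ot b$ and with $T \mapsto 1\ot T\ot 1$, and they multiply $s_\gamma \in \Hom(\eps\eps,\gamma\overline{\gamma})$ by $\vphi(\gamma)$ when $\gamma$ is irreducible. One calls $\vphi$ a \emph{cp-multiplier} if $\Psi^\vphi$ is completely positive on every $\End(\al\be)$. The supremum of the cb-norms of $\Psi^\vphi$ on these algebras is denoted $\|\vphi\|\cb$. The other morphism spaces are corners of such algebras, so including them does not change the supremum. As $\Psi^\vphi(1) = \vphi(\eps)1$, a cp-multiplier has $\|\vphi\|\cb = \vphi(\eps)$.

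\begin{definition}
A \emph{kernel} is a family of linear functionals $\mu_{xy}$ on $\Pol(G_{xy})$, $x,y\in X$, such that $\mu_{gx,gy} = g\cdot \mu_{xy}$ for all $g \in G$. We apply $\mu_{xy}$ to functions on $G$ by restricting them, and we use integral notation.
\end{definition}

Each $\mu_{xy}$ is invariant under conjugation by $G_{xy}$. By Schur's lemma, $\int \pi \, d\mu_{xy}$ is a scalar $\widehat{\mu}_{xy}(\pi)$ for every $\pi\in\Irr(G_{xy})$. By the Peter--Weyl theorem, the formula
$$\vphi(x,y,\pi) = \widehat{\mu}_{xy}(\pi)$$
is therefore a bijection between kernels $\mu$ and functions $\vphi$ on $\Irr(\cC)$. It has the following properties.
\begin{itemize}
\item[(K1)] $\vphi_n \to 1$ pointwise if and only if $\mu^n_{xy}(F) \to F(e)$ for all $x,y \in X$ and $F \in \Pol(G)$.
\item[(K2)] $\vphi$ is finitely supported if and only if $\mu$ vanishes outside finitely many orbits and every $\mu_{xy}$ is a measure with a locally constant Haar density.
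\item[(K3)] If $\mu_{xy}$ is a measure, then $|\vphi(x,y,\pi)| \leq \|\mu_{xy}\|$ and $|\vphi(x,y,\pi)-1| \leq \|\mu_{xy}-\delta_e\|$.
\end{itemize}

\begin{lemma}\label{lem.formula}
Let $\vphi$ have kernel $\mu$. For $T \in \End(\al\be)$, $\xi \in \al_{\bullet y}\ot\be_{y\bullet}$ and $\eta \in \al_{\bullet x}\ot\be_{x\bullet}$,
\begin{equation}\label{eq.formula}
\langle \Psi^\vphi(T)\xi,\eta\rangle = \int_{G_{xy}} \langle T(g^{-1}\ot 1)\xi,(g^{-1}\ot 1)\eta\rangle \; d\mu_{xy}(g) \; .
\end{equation}
\end{lemma}
\begin{proof}
Every $T$ has the form $(v\ot 1)(1\ot w)$ with $v : \al\gamma\to\al$ and $w : \be\to\gamma\be$. Indeed, take $\gamma = \overline{\al}\al$, $v = s_\al^*\ot 1$ and $w = (1\ot T)(t_\al\ot 1)$. By linearity, we may assume that $\gamma$ is irreducible. By Frobenius reciprocity, $w = (1\ot w')(s_\gamma\ot 1)$ for some $w'$. Then $T = (v\ot w')(1\ot s_\gamma\ot 1)$, so that $\Psi^\vphi(T) = \vphi(\gamma)T$.

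Let $\xi'$ and $\eta'$ be the components of $(1\ot w)\xi$ and $(v^*\ot 1)\eta$ in $\al_{\bullet y}\ot\gamma_{yx}\ot\be_{x\bullet}$. No other component is shared by these two vectors, so $\langle T\xi,\eta\rangle = \langle \xi',\eta'\rangle$. Since $v^*$ is equivariant, the integrand in \eqref{eq.formula} is likewise equal to
$$\langle (g^{-1}\ot 1\ot 1)\xi' , (g^{-1}\ot g^{-1}\ot 1)\eta'\rangle = \langle (1\ot g\ot 1)\xi',\eta'\rangle \; .$$
On $\gamma_{yx}$, the operator $\int g \, d\mu_{xy}(g)$ is the scalar $\vphi(\gamma)$. So the integral equals $\vphi(\gamma)\langle T\xi,\eta\rangle$.
\end{proof}

Given a nondegenerate representation $\rho : C_0(G) \to B(\cH)$ and $\xi,\eta \in \cH$, we denote by $\rho_{\xi,\eta}$ the measure $F \mapsto \langle\rho(F)\xi,\eta\rangle$. Its norm is at most $\|\xi\|\,\|\eta\|$.

\begin{theorem}\label{thm.schur}
Let $\vphi$ have kernel $\mu$ and let $\kappa \geq 0$. Then $\|\vphi\|\cb \leq \kappa$ if and only if there are a nondegenerate representation $\rho : C_0(G) \to B(\cH)$ and bounded maps $V,W : X \to \cH$ with $\|V\|_\infty \|W\|_\infty \leq \kappa$ and
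\begin{equation}\label{eq.factor}
\mu_{xy} = \rho_{V(y),W(x)} \quad\text{for all}\;\; x,y\in X \; .
\end{equation}
Moreover, $\vphi$ is a cp-multiplier if and only if \eqref{eq.factor} can be achieved with $V=W$.
\end{theorem}
\begin{proof}
Assume \eqref{eq.factor} and fix $\al,\be$. The function $g \mapsto g\ot 1 \in B(\al\ot\be)$ is a unitary multiplier of $\cK(\al\ot\be)\ot C_0(G)$. Applying $\id\ot\rho$ gives a unitary $U$ on $\al\ot\be\ot\cH$. Define $\cV,\cW : \al\be \to \al\ot\be\ot\cH$ by $\cV\xi = \xi\ot V(y)$ and $\cW\xi = \xi\ot W(y)$ for $\xi\in\al_{\bullet y}\ot\be_{y\bullet}$. Extending $T \in \End(\al\be)$ by zero to $\al\ot\be$, formula \eqref{eq.formula} reads
$$\Psi^\vphi(T) = \cW^* \, U (T\ot 1) U^* \, \cV \; .$$
This map has cb-norm at most $\|V\|_\infty\|W\|_\infty$, and it is completely positive if $V=W$.

For the converse, let $M_X$ be the algebra of finitely supported $X\times X$ matrices and define
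$$\Phi : \Pol(G)\ot M_X \to M_X : \Phi(F)_{xy} = \mu_{xy}(F_{xy}) \; .$$
We claim that $\|\Phi\|\cb \leq \|\vphi\|\cb$, and that $\Phi$ is completely positive if $\vphi$ is a cp-multiplier. Fix a finite set $Y \subset X$ and an open subgroup $L<K$ fixing $Y$ pointwise. It suffices to prove the claim on the algebra of $L$-biinvariant functions $F : G \to B(\ell^2(Y))$ of compact support, because the directed union of these algebras is $\Pol(G)\ot M_X$.

Consider the $G$-set $S = \{(a,y) \in G/L \times X \mid y \in aY\}$. We make $\ell^2(S)$ into two objects $\al$ and $\be$ by placing $\delta_{(a,y)}$ in $\al_{ao,y}$ and in $\be_{y,ao}$, respectively. Rows and columns are finite dimensional since stabilizers in $X$ are compact. The vectors $\delta_{a,y,b} = \delta_{(a,y)}\ot\delta_{(b,y)}$ form an orthonormal basis of
$$\al\be = \bigoplus_{a,b\in G/L} \ell^2(aY\cap bY) \; .$$
For $F$ as above, put
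$$\Gamma(F)\,\delta_{a,y,b} = \sum_{x \in aY\cap bY} F(a^{-1}b)_{b^{-1}x,\,b^{-1}y} \; \delta_{a,x,b} \; .$$
This does not depend on the representatives of the cosets $a,b$. The operator $\Gamma(F)$ commutes with $G$ and preserves the grading, and its $(a,b)$-block is a corner of the matrix $F(a^{-1}b)$. So $\Gamma$ is a completely positive contraction with values in $\End(\al\be)$.

Define the isometry $J : \ell^2(Y)\to\al\be$ by $J\delta_y = \delta_{e,y,e}$. For $x,y\in Y$ and $g\in G_{xy}$, we have
$$\langle \Gamma(F)(g^{-1}\ot 1)J\delta_y , (g^{-1}\ot 1)J\delta_x\rangle = \langle\Gamma(F)\delta_{g^{-1},y,e},\delta_{g^{-1},x,e}\rangle = F(g)_{xy} \; .$$
By \eqref{eq.formula}, $\Phi(F) = J^*\,\Psi^\vphi(\Gamma(F))\,J$. This proves the claim.

If $\|\vphi\|\cb \leq \kappa$, then $\Phi$ extends to $C_0(G)\ot\cK(\ell^2(X))$. A cb map from a C$^*$-algebra into $B(\ell^2(X))$ can be written as $\cW^*\sigma(\cdot)\cV$, where $\sigma$ is a nondegenerate representation and $\|\cV\|\,\|\cW\|$ is the cb-norm \cite[Theorem B.7]{BO08}. For a cp map, Stinespring's theorem gives $\cV=\cW$. In our case, $\sigma$ is of the form $\rho\ot\id$ on $\cH\ot\ell^2(X)$. Let $V(y)$ and $W(y)$ be the $y$-th coordinates of $\cV\delta_y$ and $\cW\delta_y$. For $F \in \Pol(G)$,
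$$\mu_{xy}(F) = \langle\Phi(F\ot e_{xy})\delta_y,\delta_x\rangle = \langle(\rho(F)\ot e_{xy})\cV\delta_y,\cW\delta_x\rangle = \langle\rho(F)V(y),W(x)\rangle \; . \qedhere$$
\end{proof}

\section{\boldmath Passing between $G$ and $\cC(K<G)$}

A \emph{scalar kernel} is a $G$-invariant function $\zeta : X\times X\to\C$, or equivalently a $K$-biinvariant function $g\mapsto\zeta(o,go)$ on $G$. Its Herz--Schur norm $\|\zeta\|\cb$ is the infimum of $\|a\|_\infty\|b\|_\infty$ over all Hilbert space factorizations $\zeta(x,y) = \langle a(y),b(x)\rangle$. It is \emph{positive} if one can take $a=b$. The terms \emph{finitely supported} and $c_0$ refer to $\zeta$ as a function on $K\backslash G/K$.

Averaging over $K\times K$ turns the usual descriptions of the properties of $G$ (see \cite{BHV08,CCJJV01,CH89} and \cite[Th\'eor\`eme 5.11]{HV89}) into the following ones.
\begin{itemize}
\item $G$ is amenable (resp.\ has the Haagerup property) if and only if $1$ is a pointwise limit of finitely supported (resp.\ $c_0$) positive scalar kernels.
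\item $G$ has property~(T) if and only if every sequence of positive scalar kernels tending to $1$ pointwise does so uniformly. Note here that averaging moves a positive definite function that is close to $1$ on $K$ by a uniformly small amount.
\item $G$ is weakly amenable if and only if there are finitely supported scalar kernels $\zeta_n\to 1$ pointwise with $\limsup_n\|\zeta_n\|\cb < \infty$. The infimum of these upper limits is $\Lambda(G)$.
\end{itemize}

\begin{definition}
A sequence of probability measures $\nu_n$ on $G$ is \emph{quasi-central} if $\nu_n\to\delta_e$ weakly$^*$ and $\|g\cdot\nu_n-\nu_n\|\to 0$ uniformly for $g$ in compact sets (cf.\ \cite{St04}). As in \cite{AV16}, a measure $\nu \in M(G)$ is called $c_0$ if its convolution operator $\lambda(\nu)$ on $L^2(G)$ lies in $C^*_r(G)$.
\end{definition}

\begin{lemma}\label{lem.c0}
A measure that is absolutely continuous with respect to a $c_0$ probability measure is $c_0$. A conjugation invariant measure $\nu$ on a compact open subgroup $H$ is $c_0$ if and only if $\widehat{\nu}\in c_0(\Irr(H))$.
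\end{lemma}
\begin{proof}
The $c_0$ measures form a closed subspace of $M(G)$ that is invariant under left and right translations. For a compact open subgroup $H$, the operator $\lambda(1_H\nu)$ is the block diagonal part of $\lambda(\nu)$ with respect to $L^2(G) = \bigoplus_{Hg} L^2(Hg)$. So if $\lambda(\nu)$ is a norm limit of elements of $\lambda(L^1(G))$, then $\lambda(1_H\nu)$ is a norm limit of elements of $\lambda(L^1(H))$. By translation, $F\nu$ is $c_0$ whenever $\nu$ is $c_0$ and $F\in\Pol(G)$. Since $\Pol(G)$ is dense in $L^1(G,\nu)$, the first statement follows.

We also see that a measure $\nu$ on $H$ is $c_0$ if and only if $\lambda(\nu)$ lies in the closure of $\lambda(L^1(H))$. This closure is $C^*(H)$, the $c_0$-sum of the matrix algebras $B(\cH_\pi)$, $\pi \in \Irr(H)$.
\end{proof}

\begin{lemma}\label{lem.down}
Let $\vphi_n \to 1$ pointwise be functions on $\Irr(\cC)$ with finite cb-norms and kernels $\mu^n$.
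\begin{enumerate}
\item The scalar kernels $\zeta_n(x,y) = \mu^n_{xy}(1)$ tend to $1$ pointwise and $\|\zeta_n\|\cb\leq\|\vphi_n\|\cb$. If $\vphi_n$ is cp, finitely supported or $c_0$, then $\zeta_n$ is positive, finitely supported or $c_0$, respectively.
\item If the $\vphi_n$ are cp and $\vphi_n(\eps)=1$, then $\nu_n = \mu^n_{oo}$ is a quasi-central sequence and
\begin{equation}\label{eq.close}
\|\mu^n_{xy}-\nu_n\| \leq |2-2\zeta_n(o,x)|^{1/2} + |2-2\zeta_n(o,y)|^{1/2} \; .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $n$. By \eqref{eq.factor}, $\zeta(x,y) = \vphi(x,y,1) = \langle V(y),W(x)\rangle$, which gives 1. In 2, the $V(x)=W(x)$ are unit vectors. So $\nu$ is a probability measure and
$$\|\mu_{xy}-\nu\| \leq \|V(x)-V(o)\|+\|V(y)-V(o)\| \; ,$$
whence \eqref{eq.close}. Since $g\cdot\nu = \mu_{go,go}$ and a compact subset of $G$ has finite image in $X$, quasi-centrality follows from \eqref{eq.close} and (K1).
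\end{proof}

\begin{lemma}\label{lem.up}
Let $(\nu_n)$ be quasi-central and let $\zeta_n\to 1$ pointwise be scalar kernels of finite norm. There are functions $\vphi_n \to 1$ pointwise on $\Irr(\cC)$ with $\|\vphi_n\|\cb\leq\|\zeta_n\|\cb$, whose kernels satisfy $\|\mu^n_{xy}-\nu_n\|\to 0$ for all $x,y$, and such that, for large $n$:
\begin{enumerate}
\item $\vphi_n$ is cp if $\zeta_n$ is positive;
\item $\vphi_n$ is $c_0$ if $\zeta_n$ and $\nu_n$ are $c_0$;
\item $\vphi_n$ is finitely supported if $\zeta_n$ is finitely supported and $\nu_n\in L^1(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\nu_n(K)\to 1$, we may replace $\nu_n$ by $\nu_n(K)^{-1}\int_K k\cdot(1_K\nu_n)\,dk$, at a cost in norm that tends to $0$. This preserves absolute continuity. It also preserves the $c_0$ property, by Lemma \ref{lem.c0} and the norm continuity of conjugation on $C^*_r(G)$. So $\nu_n$ is now carried by $K$ and $K$-invariant. When $\nu_n\in L^1(G)$, we also convolve it with the Haar measure of a small open normal subgroup of $K$, making its density locally constant.

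Drop the index $n$ and put $\nu_{go} = g\cdot\nu$. Choose a $\sigma$-finite measure $\tau$ dominating all $\nu_x$ and write $\nu_x = f_x^2\,\tau$ with $f_x \geq 0$. Define
$$\mu_{xy} = \zeta(x,y)\, f_x f_y \,\tau \; .$$
This measure is carried by $G_{xy}$ and does not depend on $\tau$, so $\mu$ is a kernel. Let $\vphi$ be the corresponding function. If $\zeta(x,y) = \langle a(y),b(x)\rangle$, then \eqref{eq.factor} holds with $V(y) = f_y\ot a(y)$ and $W(x) = f_x\ot b(x)$, where $C_0(G)$ acts on $L^2(G,\tau)$ by multiplication. Theorem \ref{thm.schur} gives the norm bound and~1. As $|f_xf_y-f_x^2|\leq|f_y^2-f_x^2|$, we have
$$\|\mu_{xy}-\nu\| \leq |\zeta(x,y)-1| + \|\nu_y-\nu_x\| + \|\nu_x-\nu\| \; .$$
The right side tends to $0$ with $n$, and $\vphi_n\to 1$ by (K1).

In case 2, $\mu_{xy}\ll\nu_x$, so that $\widehat{\mu}_{xy}$ is $c_0$ by Lemma \ref{lem.c0}. Also $|\widehat{\mu}_{xy}|\leq|\zeta(x,y)|$ by (K3). Hence $\vphi$ is $c_0$. In case 3, take for $\tau$ the Haar measure and apply (K2).
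\end{proof}

The last lemma rests on the Ryll-Nardzewski theorem \cite[Appendix 2]{Gr69}: if a group of linear isometries of a Banach space preserves a nonempty weakly compact convex set, then it fixes a point of that set. No continuity of the action is required.

\begin{lemma}\label{lem.fixed}
Let $G$ act by linear isometries on a Banach space $E$. Let $\cH$ be a Hilbert space, $B : \cH\times\cH\to E$ a bounded sesquilinear map and $V,W : X\to\cH$ bounded maps. Assume that $m(x,y) = B(V(y),W(x))$ satisfies $m(gx,gy) = g\,m(x,y)$. Then the closed convex hull of $m(X\times X)$ contains a $G$-fixed point.
\end{lemma}
\begin{proof}
The closed convex hulls $C_V$ of $V(X)$ and $C_W$ of $W(X)$ are weakly compact. Let $G$ act on $\ell^\infty(X,E)$ by $(gf)(x) = g\,f(g^{-1}x)$, and define the bounded operator $R : \cH\to\ell^\infty(X,E)$ by $(R\xi)(x) = B(\xi,W(x))$. Then $g\,RV(y) = RV(gy)$. So the weakly compact convex set $R(C_V)$ is $G$-invariant and contains a fixed point $R\xi$ with $\xi\in C_V$. This means that
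$$g\,B(\xi,W(x)) = B(\xi,W(gx)) \; .$$
So the weakly compact convex set $B(\xi,C_W)$ is $G$-invariant too, and contains a fixed point. It lies in the closed convex hull of $m(X\times X)$.
\end{proof}

\begin{remark}\label{rem.ozawa}
We only needed fixed points in sets $D=R(C)$, with $C$ closed, bounded and convex in a Hilbert space and $R \neq 0$ bounded and real linear. This case is elementary, by the device of \cite{Oz10}. Put $N(f) = \sup_g \min\{\|\xi\|^2 \mid \xi\in C , R\xi = gf\}$ for $f \in D$. The parallelogram law gives
$$N\Bigl(\frac{f+f'}{2}\Bigr) \leq \frac{N(f)+N(f')}{2} - \frac{\|f-f'\|^2}{4\|R\|^2} \; .$$
So all minimizing sequences for $N$ converge to one point of $D$, which is fixed since $N$ is invariant.
\end{remark}

\section{\boldmath Haagerup property and property (T) for $\cC(K<G)$}

We use the definitions of \cite[Section 5]{PV14}. The category $\cC$ is \emph{amenable} (resp.\ has the \emph{Haagerup property}) if $1$ is a pointwise limit of finitely supported (resp.\ $c_0$) cp-multipliers. For amenability, this agrees with the classical notion by \cite[Proposition 5.3]{PV14}. \emph{Property~(T)} requires that cp-multipliers $\vphi_n\to 1$ pointwise converge uniformly. \emph{Relative property~(T)} of $\Rep K\subset\cC$ requires uniform convergence on $\Irr(K)$ only. In each case, we may normalize so that $\vphi_n(\eps)=1$.

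\begin{theorem}[{\cite[Theorem 4.1]{AV16}}]\label{thm.HT}
Let $K<G$ be a compact open subgroup and $\cC = \cC(K<G)$.
\begin{enumerate}
\item Amenability of $\cC$ is equivalent to amenability of $G$.
\item $\cC$ has the Haagerup property if and only if $G$ has it and admits a quasi-central sequence of $c_0$ measures.
\item $\cC$ has property~(T) if and only if $G$ has it and, for conjugation invariant probability measures on $G$, weak$^*$ convergence of a sequence to $\delta_e$ implies norm convergence.
\item $\Rep K\subset\cC$ has relative property~(T) if and only if all quasi-central sequences tend to $\delta_e$ in norm.
\end{enumerate}
\end{theorem}
\begin{proof}
1. If $\cC$ is amenable, so is $G$ by Lemma \ref{lem.down}. If $G$ is amenable, Lemma \ref{lem.up} shows that it suffices to find a quasi-central sequence in $L^1(G)$. Its existence is known \cite{LR84}, and here is a construction. Reiter's condition gives compactly supported probability densities $f_n$ with $\|f_n(g^{-1}\,\cdot\,)-f_n\|_1\to 0$ uniformly on compact sets. Let $(U_n)$ be a decreasing neighborhood basis at $e$. Choose compact open subgroups $L_n$, with Haar measures $h_n$, such that $gL_ng^{-1}\subset U_n$ for all $g$ in the support of $f_n$. Then $\nu_n = \int_G f_n(g)\; g\cdot h_n\,dg$ is as required.

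2. One implication is Lemma \ref{lem.up}. The other follows from Lemma \ref{lem.down}, because $\widehat{\nu}_n = \vphi_n(o,o,\cdot)$ and thus $\nu_n$ is $c_0$ by Lemma \ref{lem.c0}.

4. Assume that quasi-central sequences converge in norm and let $\vphi_n\to 1$ be normalized cp-multipliers. By Lemma \ref{lem.down}, $\|\mu^n_{oo}-\delta_e\|\to 0$. By (K3), $\vphi_n\to 1$ uniformly on $\Irr(K)$.

Now assume relative property~(T) and let $(\nu_n)$ be quasi-central. Lemma \ref{lem.up} with $\zeta_n=1$ gives cp-multipliers $\vphi_n\to 1$ for which $\omega_n = \mu^n_{oo}$ is a probability measure and $\|\omega_n-\nu_n\|\to 0$. By assumption, $\widehat{\omega}_n\to 1$ uniformly on $\Irr(K)$. For an open normal subgroup $L$ of $K$, the decomposition of the regular character of $K/L$ gives
$$\omega_n(L) = \sum_{\pi\in\Irr(K/L)} \frac{(\dim\pi)^2}{[K:L]}\;\widehat{\omega}_n(\pi) \; ,$$
which is a convex combination. Shrinking $L$, we get $1-\omega_n(\{e\})\leq\|\widehat{\omega}_n-1\|_\infty \to 0$. Hence $\|\nu_n-\delta_e\|\to 0$.

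3. Assume that $\cC$ has property~(T). The condition on measures follows from 4. For a positive scalar kernel $\zeta$, Theorem \ref{thm.schur} applied to $\mu_{xy} = \zeta(x,y)\delta_e$ shows that $\vphi(x,y,\pi) = \zeta(x,y)$ is a cp-multiplier. So $G$ has property~(T).

Conversely, assume both conditions and let $\vphi_n\to 1$ be normalized cp-multipliers. With the notation of Lemma \ref{lem.down}, $\zeta_n\to 1$ uniformly. By \eqref{eq.close}, $r_n := \sup_{x,y}\|\mu^n_{xy}-\nu_n\|\to 0$. We apply Lemma \ref{lem.fixed} to \eqref{eq.factor}, with $E = M(G)$ and $B(\xi,\eta) = \rho_{\xi,\eta}$. It yields a conjugation invariant measure $\theta_n$ with $\|\theta_n-\nu_n\|\leq r_n$. For large $n$, $|\theta_n|/\|\theta_n\|$ is an invariant probability measure within $2r_n$ of $\nu_n$. These measures tend to $\delta_e$ weakly$^*$, hence in norm. Thus $\sup_{x,y}\|\mu^n_{xy}-\delta_e\|\to 0$, and $\vphi_n\to 1$ uniformly by (K3).
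\end{proof}

\section{\boldmath Weak amenability of $\cC(K<G)$}

The category $\cC$ is \emph{weakly amenable} if there are finitely supported functions $\vphi_n\to 1$ pointwise with $\limsup_n\|\vphi_n\|\cb<\infty$. The infimum of these upper limits is $\Lambda(\cC)$.

\begin{theorem}[{\cite[Theorem 6.1]{AV16}}]\label{thm.WA}
The category $\cC = \cC(K<G)$ is weakly amenable if and only if $G$ is weakly amenable and admits a quasi-central sequence in $L^1(G)$. When this holds, $\Lambda(\cC) = \Lambda(G)$.
\end{theorem}
\begin{proof}
If $G$ satisfies both conditions, Lemma \ref{lem.up} shows that $\cC$ is weakly amenable with $\Lambda(\cC)\leq\Lambda(G)$. If $\cC$ is weakly amenable, Lemma \ref{lem.down} shows that $G$ is weakly amenable with $\Lambda(G)\leq\Lambda(\cC)$. It remains to construct a quasi-central sequence in $L^1(G)$ from finitely supported $\vphi_n\to 1$ with $\|\vphi_n\|\cb\leq\kappa$.

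\smallskip\noindent\emph{Almost invariant measures.} By (K2), all $\mu^n_{xy}$ belong to $L^1(G)$. Factor $\mu^n$ as in \eqref{eq.factor}, using $\rho^n$ on $\cH_n$ and maps $V_n,W_n$ bounded by $\kappa^{1/2}$. Fix a free ultrafilter $\cU$ on $\mathbb{N}$. Let $E$ be the Banach space ultrapower of $M(G)$ and let $\cH$ be the ultraproduct of the $\cH_n$. Lemma \ref{lem.fixed} applies to
$$B\bigl((\xi_n),(\eta_n)\bigr) = (\rho^n_{\xi_n,\eta_n})_n \; , \quad V = (V_n) \; , \quad W = (W_n) \; , \quad m(x,y) = (\mu^n_{xy})_n \; .$$
We get a $G$-fixed point $\theta = (\theta_n)$ in the closed convex hull of the $m(x,y)$. The following two properties hold for each $m(x,y)$ and define a closed convex subset of $E$, so they pass to $\theta$: we can take all $\theta_n$ in $L^1(G)$, and $\lim_\cU\theta_n(L) = 1$ for every compact open subgroup $L$.

We can also take all $\theta_n$ to be $K$-invariant. Indeed, let the contraction $A\nu = \int_K k\cdot\nu\,dk$ act coordinatewise on $E$. If $\theta'$ is a convex combination of the $m(x,y)$, one open subgroup of $K$ fixes all its coordinates. So $A\theta'$ is a finite average of translates of $\theta'$, and $\|A\theta'-\theta\|\leq\|\theta'-\theta\|$. Letting $\theta'\to\theta$, we get $A\theta=\theta$, and we replace $\theta_n$ by $A\theta_n$.

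The positive measures $\omega_n = |\theta_n| \in L^1(G)$ are thus uniformly bounded and $K$-invariant. For all $g\in G$ and all compact open subgroups $L$, they satisfy
$$\lim_\cU\|g\cdot\omega_n-\omega_n\| = 0 \quad\text{and}\quad c(L) := \lim_\cU\omega_n(L)\geq 1 \; .$$

\noindent\emph{Concentration at the identity.} Put $c = \inf_L c(L)$. Since $c(gLg^{-1}) = c(L)$, we have
$$\lim_\cU\|g\cdot(1_L\omega_n)-1_L\omega_n\| = \lim_\cU\omega_n(gLg^{-1}\mathbin{\triangle}L) = 2c(L)-2c(gLg^{-1}\cap L) \leq 2(c(L)-c) \; .$$
Let $(L_j)$ be a decreasing neighborhood basis at $e$ of open normal subgroups of $K$, so that $c(L_j)\to c$. Let $g_1,g_2,\ldots$ represent $G/K$. For each $j$, choose $n_j$ such that $\omega'_j = 1_{L_j}\omega_{n_j}$ has mass at least $1/2$ and
$$\|g_i\cdot\omega'_j-\omega'_j\| \leq 2(c(L_j)-c)+1/j \quad\text{for all}\;\; i\leq j \; .$$
The probability measures $\nu_j = \omega'_j/\|\omega'_j\|$ belong to $L^1(G)$, are $K$-invariant and are carried by $L_j$. A compact subset of $G$ is covered by finitely many cosets $g_iK$. So $(\nu_j)$ is quasi-central.
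\end{proof}

\end{document}
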